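# Absence of binding for the helium anion with finite nuclear mass

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $H_M$ be the Schrödinger operator of three electrons and a nucleus of charge $2$ and mass $M$, with the center of mass removed, and let $E_M$ be the ground state energy of the corresponding neutral atom. We show that for $M\ge 5000$ electron masses, hence for every isotope of helium, the spectrum of $H_M$ is $[E_M,+\infty)$ and $E_M$ is not an eigenvalue. Thus the four-body system $\mathrm{He}^-$ has no ground state. The result follows from an explicit Hardy-type lower bound for $H_M-E_M$, uniform in $M$. The proof does not need a computer.

## 1. Introduction

For $M\in(0,+\infty]$ put $\varepsilon=1/M$. In atomic units, three electrons with positions $x,y,z\in\mathbb R^3$ relative to a nucleus of charge $2$ and mass $M$ are described by
$$
H_M=h_x+h_y+h_z+\frac1{|x-y|}+\frac1{|x-z|}+\frac1{|y-z|}-\frac\varepsilon2(\nabla_x+\nabla_y+\nabla_z)^2,\qquad h_x=-\frac12\Delta_x-\frac2{|x|}.
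$$
This operator acts in $\bigwedge^3L^2(\mathbb R^3;\mathbb C^2)$ and is defined by its quadratic form $q_M$ on $H^1$. The last term is the recoil energy of the nucleus. The neutral atom is described by
$$
A_M=h_y+h_z+\frac1{|y-z|}-\frac\varepsilon2D^2,\qquad D:=\nabla_y+\nabla_z,\qquad E_M:=\inf\operatorname{spec}A_M .
$$
Both spatial symmetries are allowed for two electrons, so $A_M$ may be considered on all of $L^2(\mathbb R^6)$. By the HVZ theorem [6], the essential spectrum of $H_M$ is $[E_M,+\infty)$. The anion $\mathrm{He}^-$ is called bound if $H_M$ has an eigenvalue in $(-\infty,E_M]$.

Most results on the number $N$ of electrons bound by a nucleus of charge $Z$ concern the clamped case $M=\infty$, see the review [11]. Binding holds for $N<Z+1$ by Zhislin [15] and fails for $N\ge2Z+1$ by Lieb [10], and strict binding implies $N\le Z+C$ by the recent preprint [13]. None of these statements decides the borderline case $N=3$, $Z=2$, for which computations have long indicated the absence of binding [12]. That case was settled very recently by Liang [9], whose work is the closest to ours and, to our knowledge, concerns the clamped nucleus.

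The physical ion is a four-body system, and its instability does not follow from the clamped case by continuity. The recoil term raises the threshold by an amount of order $1/M$. There is no spectral gap to absorb this shift, so the new threshold, which is not known explicitly, has to be matched exactly. The same issue required separate work for other Coulomb systems, such as Hill's theorem on $\mathrm H^-$ [7], see also [1].

Our main result, Theorem 3.1, is that for all $M\in[5000,+\infty]$
$$
H_M-E_M\ \ge\ \frac{0.009}{\max\{5/2,|x|,|y|,|z|\}^3}.
$$
In particular, $\mathrm{He}^-$ is not bound, see Corollary 3.2. The nuclei of ${}^3$He and ${}^4$He have $M\approx5496$ and $M\approx7294$. For $M=\infty$ we recover the conclusion of [9], which is not used in our proof.

Two of the three electrons have the same spin, and we split the configuration space according to whether both of them lie in the ball of radius $5/2$. If they do, the projection method of Bazley [3], in the spirit of Hill [7] and Thirring [14], reduces the problem to one-dimensional operators (Section 4). Otherwise we fix the outer one and average over the simultaneous rotations of the two remaining electrons (Section 5). This cancels the nuclear attraction up to $O(|x|^{-3})$. It also shows that the part of the recoil term which couples the outer electron to the atom costs only $O(M^{-2})$. We use no information on the ground state of helium other than an upper bound for its energy. The one-dimensional estimates are verified in Appendices A and B.

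We do not discuss four or more electrons, and we make no attempt to optimize the constant $5000$.

## 2. Preliminaries

Throughout the text we put
$$
R:=\tfrac52,\qquad g:=0.43,\qquad \rho_0:=0.4,\qquad 0\le\varepsilon\le2\cdot10^{-4}.
$$
Operator inequalities are understood in the sense of forms.

### 2.1. Lower bounds in one dimension

We use the following form of Barta's inequality [2]. Let $V$ be a potential and $p$ a real locally Lipschitz function on an interval $(a,b)$. Define the *local energy*
$$
e_p:=V-\tfrac12(p'+p^2).
$$
Let $v$ be a Lipschitz function with bounded support and with values in a Hilbert space. Expanding $\int|v'-pv|^2\ge0$ gives
$$
\int_a^b\Big(\frac12|v'|^2+V|v|^2\Big)\ \ge\ \int_a^be_p|v|^2+\frac12\Big[p|v|^2\Big]_a^b. \tag{2.1}
$$
A simple pole of $p$ is allowed at an endpoint where $v$ vanishes. The boundary term there is zero.

### 2.2. Projection inequalities

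For a probability measure $d\sigma$ and a function $W>0$, the Cauchy–Schwarz inequality gives
$$
\int W|f|^2d\sigma\ \ge\ \Big(\int W^{-1}d\sigma\Big)^{-1}\Big|\int f\,d\sigma\Big|^2. \tag{2.2}
$$
We apply this to three orthogonal projections:

- $S_x$ is the average over the direction $\hat x=x/|x|$, and $S_x^\perp=1-S_x$. The same notation is used for $y$ and $z$.
- $\Pi$ is the average over the rotations $(y,z)\mapsto(Oy,Oz)$, $O\in SO(3)$. One has $S_y\Pi=S_z\Pi=S_yS_z$.
- $P_z$ is the projection on the ground state $\varphi(z)=\sqrt{8/\pi}\,e^{-2|z|}$ of $h_z$. One has $h_z\ge-2P_z-\frac12(1-P_z)$ and $\int|z|^2\varphi^2=\frac34$.

The result is
$$
\frac1{|x-y|}\ge\frac{S_x}{m(|x|,|y|)},\qquad \frac1{|x-y|}\ge\frac{\Pi}{m(|x|,|y|)},\qquad\frac1{|y-z|}\ge\frac{P_z}{\mu(|y|)}, \tag{2.3}
$$
with the mean distances
$$
m(r,\rho)=\max(r,\rho)+\frac{\min(r,\rho)^2}{3\max(r,\rho)},\qquad \mu(r)=r+\frac{1-(1+r)e^{-4r}}{4r}.
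$$
We have $m^2\le r^2+\rho^2$. We also have $m\le r+\rho^2/(3r)$, the difference being $(\rho-r)_+^3/(3r\rho)$. Hence
$$
\frac1{m(r,\rho)}\ge\frac1r-s_r(\rho),\qquad s_r(\rho):=\frac{\rho^2}{r(3r^2+\rho^2)}. \tag{2.4}
$$

**Lemma 2.1.** *There holds $1/\mu\ge U_0$ and $1/\mu\ge U_1$, where*
$$
U_0(r):=\Big(r^2+\frac9{16}\Big)^{-1/2},\qquad U_1(r):=\frac{4r}{4r^2+1}.
$$

*Proof.* The second bound is immediate. With $\xi=4r$, the first is equivalent to
$$
(\xi-4)e^{2\xi}+(2\xi^2+8)e^\xi-(\xi+4)\ge0 .
$$
The coefficient of $\xi^n/n!$ on the left is zero for $n\le 5$. For $n\ge6$ it is $2^{n-1}(n-8)+2n(n-1)+8>0$. ∎

**Lemma 2.2.** *For $\rho>0$ and $r\ge R$,*
$$
h_z+U_1(\rho)P_z\ge-2+U_1(\rho),\qquad h_z+U_1(\rho)P_z-s_r(|z|)\ge-2+U_1(\rho)-\frac1{4r^3}.
$$

*Proof.* One has $h_z+cP_z\ge-2+c$ for $c\le\frac32$, and $U_1\le1$. This gives the first bound. By (2.2),
$$
\frac1r-s_r(|z|)=\Big(r+\frac{|z|^2}{3r}\Big)^{-1}\ge U_1(r)P_z .
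$$
The second bound follows, since $U_1(\rho)+U_1(r)\le1.4$ and $U_1(r)\ge\frac1r-\frac1{4r^3}$. ∎

### 2.3. The helium atom

The classical three-term trial function of Hylleraas [8], see also [4, §32], gives $E_\infty<-2.9024$. Namely, take
$$
e^{-(|y|+|z|)/2}\big(1+0.08|y-z|+0.01(|y|-|z|)^2\big).
$$
Its kinetic energy, potential energy and squared norm are in the ratio $14.4384:-104.8528:65.5872$, and one optimizes over dilations.

We also have $E_\infty\ge-4$. The inequality $|D\phi|^2\le2|\nabla\phi|^2$ and scaling give $E_M\le E_\infty/(1+2\varepsilon)$. Therefore $E_M-E_\infty\le8\varepsilon$, and by taking convex combinations of $A_M$ and $A_\infty$ we obtain
$$
E_M<-2.901,\qquad A_\infty-\frac{\varepsilon\zeta}2D^2\ge E_M-0.0016(1-\zeta)\quad\text{for }\zeta\in[0,1]. \tag{2.5}
$$

### 2.4. Model one-dimensional operators

Put
$$
\alpha(r):=\begin{cases}\frac35-\frac r9,& r\le R,\\[2pt] \frac2{3r},&r>R,\end{cases}\qquad \beta(r):=\min\Big(\frac{r^2}{20},\frac35\Big).
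$$
Then
$$
\frac1{a+b}\ge\alpha(a)-\beta(b)\quad(a,b>0),\qquad \frac1{m(a,b)}\ge0.696-\beta(a)-\beta(b)\quad(0<a,b\le R). \tag{2.6}
$$
In the first inequality we may assume $\beta(b)=b^2/20$, since $\alpha\le\frac35$. For $a\le R$ use $\frac1{a+b}\ge\frac23-\frac{a+b}9$ and $\frac b9\le\frac{b^2}{20}+\frac5{81}$. For $a>R$ use
$$
\frac1{a+b}\ge\frac1{a+1}-\frac{b-1}{(a+1)^2}\ge\frac2{3a}-\frac{b^2}{49}.
$$
The second inequality follows from $m^2\le a^2+b^2$ and $\min_{\xi>0}(\xi^{-1/2}+\xi/20)=\frac32\,10^{-1/3}>0.696$.

For a bounded function $W$, consider the following forms on $\{v\in H^1(0,R):v(0)=0\}$:
$$
k_0[W](v)=\int_0^R\Big(\frac12|v'|^2+\Big(W-\frac2r\Big)|v|^2\Big)dr-\frac g2|v(R)|^2,
$$
$$
k_1[W](v)=\int_0^R\Big(\frac12|v'|^2+\Big(W-\frac2r+\frac1{r^2}\Big)|v|^2\Big)dr .
$$
We write $\Lambda_n$ for the $n$th eigenvalue. The next two propositions are proved in the appendices.

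**Proposition 2.3.** *The following lower bounds hold.*

| | $\Lambda_1(k_0[W-\beta])$ | $\Lambda_2(k_0[W-\beta])$ | $\Lambda_1(k_1[W+\alpha])$ |
|---|---|---|---|
| $W=U_0$ | $-1.244$ | $-0.348$ | $0.348$ |
| $W=0$ | $-2.146$ | $-0.948$ | $-0.234$ |

**Proposition 2.4.** *Let $R\le r\le\infty$, and let $v$ be Lipschitz on $[0,r)$, with bounded support and $v(0)=0$. For $r=\infty$ the boundary terms below are omitted.*

*(a) If $\gamma\le\frac2r-\frac23$, then*
$$
\int_0^r\Big(\frac12|v'|^2-\Big(\frac2\rho+\beta\Big)|v|^2\Big)d\rho-\frac\gamma2|v(r)|^2\ge-2.146\,\|v\|^2,
$$
$$
\int_0^r\Big(\frac12|v'|^2+\Big(\frac1{\rho^2}-\frac2\rho+\alpha\Big)|v|^2\Big)d\rho-\frac\gamma2|v(r)|^2\ge-0.234\,\|v\|^2 .
$$

*(b) If $v=0$ on $(0,\rho_0)$, then*
$$
\int_0^r\Big(\frac12|v'|^2+\Big(U_1-\frac2\rho\Big)|v|^2\Big)d\rho\ge-0.42\,\|v\|^2 .
$$
*If in addition $v(r)=0$, then $-0.42$ can be replaced by $-0.42+\pi^2/\big(8(r-\rho_0)^2\big)$.*

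## 3. Absence of binding

**Theorem 3.1.** *Let $5000\le M\le\infty$. For every $\psi$ in the form domain of $H_M$,*
$$
q_M(\psi)-E_M\|\psi\|^2\ \ge\ 0.009\int\frac{|\psi|^2}{\max\{R,|x|,|y|,|z|\}^3}.
$$

Together with the HVZ theorem this gives:

**Corollary 3.2.** *For $5000\le M\le\infty$ one has $\operatorname{spec}H_M=[E_M,+\infty)$, and $E_M$ is not an eigenvalue.*

### 3.1. Reduction by spin

Among three spin indices two coincide. Hence each spin component of $\psi$ is antisymmetric in some pair of positions. The form $q_M$ does not involve the spin and is invariant under permutations. By density, it suffices to consider scalar functions $\psi\in C_c^\infty(\mathbb R^9)$ with $\psi(x,y,z)=-\psi(y,x,z)$.

### 3.2. Polar coordinates

Put $r=|x|$, $\rho=|y|$ and $u=r\rho\,\psi$. We view $u$ as a function of $(r,\rho)\in\mathbb R_+^2$ with values in $L^2(\mathbb S^2\times\mathbb S^2\times\mathbb R^3)$. The antisymmetry implies
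$$
S_xS_yu(r,r)=0 . \tag{3.1}
$$
The value $q_\infty(\psi)$ is the integral over $\mathbb R_+^2$ of
$$
\frac{|\partial_ru|^2+|\partial_\rho u|^2}2+\frac{|\nabla_{\hat x}u|^2}{2r^2}+\frac{|\nabla_{\hat y}u|^2}{2\rho^2}+\Big\langle u,\Big(h_z-\frac2r-\frac2\rho+\frac1{|x-y|}+\frac1{|x-z|}+\frac1{|y-z|}\Big)u\Big\rangle .
$$
Let $q^{\rm int}(u)$ be the integral of this expression over $(0,R)^2$, and $q^{\rm ext}(u)$ its integral over $\{r>R,\ \rho<r\}$. Put
$$
\Omega:=\{|x|>R,\ |y|<|x|\}\subset\mathbb R^9,\qquad \mathcal R:=\frac\varepsilon2\int_\Omega|(\nabla_x+D)\psi|^2,\qquad\|u\|_R^2:=\int_0^R|u(R,\rho)|^2d\rho .
$$
By the symmetry between $x$ and $y$,
$$
q_M(\psi)\ge q^{\rm int}(u)+2\big(q^{\rm ext}(u)+\mathcal R\big).
$$
Since $E_M+0.009R^{-3}<-2.9$, Theorem 3.1 follows from the next two propositions, whose boundary terms cancel.

**Proposition 3.3.** $\displaystyle q^{\rm int}(u)-g\|S_xu\|_R^2\ge-2.898\int_{|x|,|y|<R}|\psi|^2$.

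**Proposition 3.4.** $\displaystyle q^{\rm ext}(u)+\mathcal R+\frac g2\|S_xu\|_R^2\ge\int_\Omega\Big(E_M+\frac{0.009}{r^3}\Big)|\psi|^2$.

## 4. The interior region

We prove Proposition 3.3. Let $k[W]$ be the one-electron form on the ball of radius $R$ which equals $k_0[W]$ on radial functions. In angular momentum $l\ge1$ it has the centrifugal term $l(l+1)/(2r^2)$ and no boundary term. Thus $k[W]\ge k_0[W]$ everywhere, and $k[W]\ge k_1[W]$ for $l\ge1$.

We divide the term $g\|S_xu\|_R^2$ equally between the sides $r=R$ and $\rho=R$. By (2.3) and Lemma 2.1,
$$
h_z+\frac1{|x-z|}+\frac1{|y-z|}\ge\big(-2+U_0(r)+U_0(\rho)\big)P_z-\frac12(1-P_z).
$$
Consider the two-electron form $b[W]:=k_x[W]+k_y[W]+|x-y|^{-1}$. It remains to show that, on antisymmetric functions,
$$
b[U_0]\ge-0.898,\qquad b[0]\ge-2.398 . \tag{4.1}
$$
Let $\lambda_1,\lambda_2,\lambda_3$ be the three entries in the row of Proposition 2.3 corresponding to $W$. The form $b[W]$ is reduced by the projection $\Pi'$ which averages over the simultaneous rotations of $x$ and $y$.

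On $\operatorname{Ran}\Pi'$ one has $S_x=S_y$, and we use $|x-y|^{-1}\ge S_x/m$. The resulting form is reduced by $S_x$.

- On $\operatorname{Ran}S_x$ we have antisymmetric functions of $(r,\rho)$. The second inequality in (2.6) gives the lower bound $\lambda_1+\lambda_2+0.696$. This equals $-0.896$ for $W=U_0$ and $-2.398$ for $W=0$.
- On $\operatorname{Ran}S_x^\perp$ both angular momenta are nonzero. As $\alpha\le0.6$, we get the lower bound $2(\lambda_3-0.6)$, which equals $-0.504$ or $-1.668$.

On $\operatorname{Ker}\Pi'$ one has $S_xS_y=0$, and we use $|x-y|^{-1}\ge(r+\rho)^{-1}$. The resulting form is again reduced by $S_x$. In each of the two components one of the electrons has nonzero angular momentum. We apply the first inequality in (2.6), with $a$ the radius of that electron. The lower bound is $\lambda_1+\lambda_3$, which equals $-0.896$ or $-2.380$.

This proves (4.1). ∎

## 5. The exterior region

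This section contains the proof of Proposition 3.4. All integrals over $\mathbb R^9$ are now restricted to $\Omega$.

### 5.1. Averaging over rotations

Let $t(u)$ be the kinetic part of $q^{\rm ext}(u)$, and let $t_x(u)$ be the part of $t(u)$ containing $\partial_r$ and $\nabla_{\hat x}$. Integration by parts gives
$$
\frac12\|\nabla_x\psi\|^2=t_x(u)+\frac{\|u\|_R^2}{2R}+\int_R^\infty\frac{|u(r,r)|^2}{2r}dr,\qquad\frac12\|\nabla\psi\|^2=t(u)+\frac{\|u\|_R^2}{2R}. \tag{5.1}
$$
For fixed $r$ and a function $v$ of $\rho\in(0,r)$, introduce the atomic form
$$
a_r(v):=\int_0^r\Big(\frac12|v'|^2+\frac{|\nabla_{\hat y}v|^2}{2\rho^2}+\Big\langle v,\Big(h_z-\frac2\rho+\frac1{|y-z|}\Big)v\Big\rangle\Big)d\rho .
$$
The forms $t_x$ and $a_r$ are reduced by $\Pi$ and by $S_x$. Put
$$
u_\perp:=(1-\Pi)u,\qquad u_0:=S_x\Pi u,\qquad u_1:=S_x^\perp\Pi u,
$$
and define $\psi_\perp,\psi_0,\psi_1$ in the same way. We apply the second inequality in (2.3), together with (2.4), to $|x-y|^{-1}$ and to $|x-z|^{-1}$. This gives
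$$
q^{\rm ext}(u)\ge q_\perp(u_\perp)+q_\Pi(u_0)+q_\Pi(u_1), \tag{5.2}
$$
where
$$
q_\perp(u)=t_x(u)+\int_R^\infty a_r\big(u(r,\cdot)\big)dr-\int\frac2r|\psi|^2,
$$
$$
q_\Pi(u)=t_x(u)+\int_R^\infty a_r\big(u(r,\cdot)\big)dr-\int\big(s_r(\rho)+s_r(|z|)\big)|\psi|^2 .
$$

Put $\ell=0$ if $u\in\operatorname{Ran}S_x$ and $\ell=1$ if $u\in\operatorname{Ran}S_x^\perp$. Let $G$ be smooth on $[R,\infty)$. Applying (2.1) in the variable $r\in(\max(R,\rho),\infty)$ yields
$$
t_x(u)\ge\int Q_G|\psi|^2-\frac{G(R)}2\|u\|_R^2-\int_R^\infty\frac{G(r)}2|u(r,r)|^2dr,\qquad Q_G:=\frac\ell{r^2}-\frac{G'+G^2}2 . \tag{5.3}
$$

### 5.2. The non-invariant component

**Lemma 5.1.** *There holds*
$$
q_\perp(u_\perp)+\frac g2\|S_xu_\perp\|_R^2\ge-2.9\,\|\psi_\perp\|^2+5\cdot10^{-4}\|\nabla\psi_\perp\|^2 .
$$

*Proof.* Let $\Pi v=0$ and $\gamma\le\frac2r-\frac23$. In $a_r$ we replace $|y-z|^{-1}$ by $(\rho+|z|)^{-1}$. As $S_yS_zv=0$, we have $v=S_y^\perp v+S_yS_z^\perp v$. In each summand one electron has nonzero angular momentum. By (2.6) and Proposition 2.4(a),
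$$
a_r(v)-\frac\gamma2|v(r)|^2\ge-2.38\,\|v\|^2 .
$$
Now use (5.3) with $G=\frac1r+\frac1{r-1}-1$ for $\ell=0$, and with $G=\frac2r-1$ for $\ell=1$. In both cases $Q_G=\frac2r-\frac12$ and $G\le\frac2r-\frac23$. Hence
$$
q_\perp(u_\perp)\ge-2.88\,\|\psi_\perp\|^2-\frac1{30}\|S_xu_\perp\|_R^2+\frac1{10}\|S_x^\perp u_\perp\|_R^2 . \tag{5.4}
$$

We also need the crude bound $2q_\perp-t\ge-25.6$. To see it, drop the repulsion and note that $-4/r\ge-1.6$ and $-\frac12\Delta_z-4/|z|\ge-8$. The contribution of $y$ is at least $-16$, by (2.1) with $p=\max(\rho^{-1}-4,0)$.

Finally, write $q_\perp=0.998\,q_\perp+10^{-3}(2q_\perp-t)+10^{-3}t$. The claim follows from (5.4) and (5.1), since $0.998\cdot2.88+0.0256<2.9$. ∎

### 5.3. A partition of unity

The following objects depend on $r\ge R$ and $\ell\in\{0,1\}$. Put
$$
L:=r-\rho_0,\qquad\omega:=e^{-\frac74(r-R)},\qquad\nu:=\begin{cases}\pi^2/(8L^2),&\ell=0,\\0,&\ell=1,\end{cases}\qquad\kappa:=\sqrt{0.86+2\nu}.
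$$
Note that $\nu\le0.28$ and $\kappa^2\le1.42$. Define
$$
\theta(\rho):=2\arctan\frac{\sinh\big(\kappa(\rho-\rho_0)_+\big)}{\sinh\kappa L}\quad(\rho\le r),\qquad\tau(\rho):=\arctan\frac{(\rho-\rho_0)_+}{r^{3/2}}\quad(\rho>0).
$$
Then $\theta(r)=\pi/2$. With $\tau_y=\tau(\rho)$ and $\tau_z=\tau(|z|)$, set
$$
j_0=\cos\theta\cos\tau_y\cos\tau_z,\quad j_1=\sin\theta,\quad j_2=\cos\theta\sin\tau_y,\quad j_3=\cos\theta\cos\tau_y\sin\tau_z .
$$
We have $\sum j_k^2=1$ and
$$
I:=\sum_k|\nabla_{y,z}j_k|^2=\theta'^2+\cos^2\theta\,\big(\tau_y'^2+\cos^2\tau_y\,\tau_z'^2\big).
$$

**Lemma 5.2.** *With $c_0=0.078$ and $c_1=0.146$ one has*
$$
0.477\sin^2\tau-(\tfrac12+\varepsilon)\tau'^2\ge s_r-0.68\,r^{-3}, \tag{5.5}
$$
$$
(\tfrac12+\varepsilon)\theta'^2\le(0.4303+\nu)\sin^2\theta+c_\ell\,\omega, \tag{5.6}
$$
$$
2|\nabla_xj_0|+|Dj_0|\le4\sqrt{1-j_0^2}. \tag{5.7}
$$

*Proof.* The function $f(\xi)=\xi/(1+r\xi)$ is increasing and $1$-Lipschitz on $\mathbb R_+$, and $s_r=f\big(\rho^2/(3r^3)\big)$. As $0.477\,r\ge1$, we have
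$$
0.477\sin^2\tau\ge f\big(0.477(\rho-\rho_0)_+^2r^{-3}\big).
$$
Now (5.5) follows from $\rho^2\le1.43(\rho-\rho_0)_+^2+0.533$ and $\tau'^2\le r^{-3}$.

Differentiation gives
$$
\theta'^2\le\kappa^2\sin^2\theta+2d(r),\qquad d(r):=\frac{2\kappa^2}{\sinh^2\kappa L}.
$$
Here $d(R)<0.0773$ for $\ell=0$ and $d(R)<0.1459$ for $\ell=1$. Thus (5.6) follows once we show $-d'/d\ge\frac74$.

For $\ell=1$ we have $-d'/d\ge2\sqrt{0.86}$. For $\ell=0$ put $n=\pi^2/(4\kappa^2L^2)\in(0,1)$. Using $\coth\ge1$ and $n^{3/2}\ge\frac34n-\frac1{16}$, we get
$$
-\frac{d'}d\ge2\sqrt{0.86}\;\frac{1-n+\frac2\pi n^{3/2}}{\sqrt{1-n}}\ge2\sqrt{0.86}\;\frac{0.437+0.522(1-n)}{\sqrt{1-n}}\ge4\sqrt{0.86\cdot0.437\cdot0.522}>\frac74 .
$$

For (5.7), the bound on $\theta'^2$ gives $|\theta'|\le1.31$. The quantity $\kappa$ is non-increasing in $r$, while $\kappa L$ is increasing, and $\xi\mapsto\xi\coth\xi$ is increasing. It follows that
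$$
|\partial_r\theta|=\sin\theta\,\Big|\partial_r\log\tan\frac\theta2\Big|\le\kappa\coth\kappa L\le1.245 .
$$
Furthermore, $|\tau'|\le0.26$ and $|\partial_r\tau|\le\frac3{4r}\le0.3$. So the left-hand side of (5.7) is at most $3.8j_1+0.86(j_2+j_3)$, and the Cauchy–Schwarz inequality concludes the proof. ∎

### 5.4. The recoil term

Put $\zeta:=1-\omega$ and $\delta:=3.2\cdot10^{-4}$. In a term containing $\psi_\ell$, the partition of unity is the one with index $\ell$.

**Lemma 5.3.** *There holds*
$$
\mathcal R\ge-5\cdot10^{-4}\|\nabla\psi_\perp\|^2+\sum_{\ell=0,1}\int\Big(\frac{\varepsilon\zeta}2|D(j_0\psi_\ell)|^2-\frac\delta2|\nabla_x\psi_\ell|^2-X|\psi_\ell|^2\Big),
$$
*where $X:=\varepsilon I+0.0032\,(1-j_0^2+\omega)$.*

*Proof.* On $L^2(\Omega;\mathbb C^3)$ consider the orthogonal projection
$$
(\vec\Pi Y)(x,y,z)=\int_{SO(3)}O^{-1}Y(x,Oy,Oz)\,dO .
$$
It commutes with $S_x$ and with multiplication by functions of $r,\rho,|z|$. Moreover $\vec\Pi D\psi=D\Pi\psi$, and $\vec\Pi\nabla_x\Pi\psi=0$ because $\int O^{-1}dO=0$. Therefore
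$$
\|(\nabla_x+D)\psi\|^2\ge\sum_{\ell}\|D\psi_\ell+Y_\ell\|^2,\qquad Y_0:=S_x\vec\Pi\nabla_x\psi_\perp,\quad Y_1:=S_x^\perp\vec\Pi\nabla_x\psi_\perp .
$$
Since $\sum j_kDj_k=0$ and $\sum|Dj_k|^2\le2I$, we have pointwise
$$
\begin{aligned}|D\psi_\ell+Y_\ell|^2&\ge\sum_k|D(j_k\psi_\ell)+j_kY_\ell|^2-2I|\psi_\ell|^2\\&\ge\zeta|D(j_0\psi_\ell)|^2+2\zeta j_0\operatorname{Re}\big(D(j_0\overline{\psi_\ell})\cdot Y_\ell\big)-2I|\psi_\ell|^2 .\end{aligned}
$$

It remains to estimate $\varepsilon|J_\ell|$, where $J_\ell:=\int\zeta j_0D(j_0\overline{\psi_\ell})\cdot Y_\ell$. The field $\zeta j_0D(j_0\psi_\ell)$ lies in the range of the projection that defines $Y_\ell$. We may therefore replace $Y_\ell$ by $\nabla_x\psi_\perp$ in $J_\ell$. The Lipschitz function $\zeta j_0$ vanishes on $\partial\Omega$, so two integrations by parts give
$$
J_\ell=\int\Big(\nabla_x(\zeta j_0^2\overline{\psi_\ell})\cdot D\psi_\perp-\zeta j_0\overline{\psi_\ell}\,Dj_0\cdot\nabla_x\psi_\perp\Big).
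$$
By (5.7),
$$
|J_\ell|\le\sqrt2\,\|\nabla\psi_\perp\|\big(\|\nabla_x\psi_\ell\|+\|K\psi_\ell\|\big),\qquad K:=4\sqrt{1-j_0^2}+\tfrac74\omega .
$$
As $\varepsilon\le2\cdot10^{-4}$, Young's inequality yields
$$
\varepsilon|J_\ell|\le2.5\cdot10^{-4}\|\nabla\psi_\perp\|^2+1.6\cdot10^{-4}\big(\|\nabla_x\psi_\ell\|^2+\|K\psi_\ell\|^2\big).
$$
Finally, $K^2\le20(1-j_0^2+\omega)$. ∎

### 5.5. The invariant components at fixed distance

**Lemma 5.4.** *Let $r\ge R$ and $v=u_\ell(r,\cdot)$. Let $\gamma\le g$ if $\ell=0$, and $\gamma\le0$ if $\ell=1$. Then*
$$
a_r(v)-\frac\gamma2|v(r)|^2+\frac{\varepsilon\zeta}2\Big\|D\frac{j_0v}\rho\Big\|^2-\big\langle v,(s_r(\rho)+s_r(|z|)+X)v\big\rangle\ge\Big(E_M-\frac{1.36}{r^3}-(c_\ell+0.005)\omega\Big)\|v\|^2,
$$
*where the norm of $D(j_0v/\rho)$ is taken with respect to $d\hat x\,dy\,dz$.*

*Proof.* Put
$$
F(v):=a_r(v)-\frac\gamma2|v(r)|^2-\big\langle v,(E_M+s_r(|z|))v\big\rangle .
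$$
The IMS formula [5] reads $F(v)=\sum_kF(j_kv)-\frac12\langle v,Iv\rangle$. We estimate the four pieces separately.

The functions $j_0v$ and $j_3v$ vanish at $\rho=r$. After division by $\rho$ they extend by zero to $H^1$ functions of $(y,z)\in\mathbb R^6$. For the first one, (2.5) gives
$$
F(j_0v)+\frac{\varepsilon\zeta}2\Big\|D\frac{j_0v}\rho\Big\|^2\ge-\big\langle j_0v,(s_r(|z|)+0.0016\,\omega)j_0v\big\rangle .
$$

The function $j_3v$ also vanishes for $|z|\le\rho_0$. We use (2.3) and Lemmas 2.1 and 2.2 with $y$ and $z$ interchanged, and then Proposition 2.4(b) in the variable $|z|$. Since $-E_M-2-0.42>0.481$, we obtain
$$
F(j_3v)\ge\big\langle j_3v,(0.481-s_r(|z|))j_3v\big\rangle .
$$

The functions $j_1v$ and $j_2v$ vanish for $\rho\le\rho_0$. We claim that
$$
F(j_2v)\ge\Big(0.481-\frac1{4r^3}\Big)\|j_2v\|^2,\qquad F(j_1v)\ge\Big(0.481+\nu-\frac1{4r^3}\Big)\|j_1v\|^2 .
$$
Replace $|y-z|^{-1}$ by $U_1(\rho)P_z$. The boundary term vanishes for $j_2v$, and it is non-negative for $j_1v$ if $\ell=1$. In these cases the claim follows from Lemma 2.2 and Proposition 2.4(b).

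It remains to treat $j_1v$ for $\ell=0$. After the replacement, the form is reduced by $S_z$.

- The component $S_zv=S_xS_yS_zu(r,\cdot)$ vanishes at $\rho=r$, by (3.1). Lemma 2.2 and the last assertion of Proposition 2.4(b) apply to it.
- In the component $S_z^\perp v=S_y^\perp v$ both $y$ and $z$ have nonzero angular momentum. Here $h_z\ge-\frac12$, $s_r\le0.4$ and $\rho^{-2}-2\rho^{-1}\ge-1$. By (2.1) with $p=g$, the radial derivative and the boundary term together contribute at least $-g^2/2$. The total is at least $2.901-1.9-0.093>0.481+\nu$.

This proves the claim.

We add the four bounds and use $0.481-0.0032>0.477$. The left-hand side of the lemma is then at least $\langle v,(E_M+\Gamma-0.0048\,\omega)v\rangle$, where
$$
\begin{aligned}\Gamma={}&\Big(0.477+\nu-\frac1{4r^3}\Big)\sin^2\theta-(\tfrac12+\varepsilon)\theta'^2-s_r(\rho)\\&+\cos^2\theta\Big[\Big(0.477-\frac1{4r^3}\Big)\sin^2\tau_y-(\tfrac12+\varepsilon)\tau_y'^2\\&\qquad\qquad+\cos^2\tau_y\big(0.477\sin^2\tau_z-(\tfrac12+\varepsilon)\tau_z'^2-s_r(|z|)\big)\Big].\end{aligned}
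$$
Applying (5.5) first to $\tau_z$ and then to $\tau_y$ shows that the square bracket is at least $s_r(\rho)-1.36\,r^{-3}$. For $\rho\le r$ we have $s_r(\rho)\le\frac1{4r}$. Hence (5.6) gives
$$
\Gamma\ge-\frac{1.36}{r^3}-c_\ell\,\omega+\Big(0.0467-\frac1{4r}+\frac{1.11}{r^3}\Big)\sin^2\theta .
$$
The last term is non-negative, because the maximum of $\frac1{4r}-\frac{1.11}{r^3}$ is $1/(6\sqrt{13.32})<0.046$. ∎

### 5.6. Proof of Proposition 3.4

We combine (5.2) with Lemmas 5.1 and 5.3. The terms containing $\|\nabla\psi_\perp\|^2$ cancel, and $-2.9>E_M+0.009\,r^{-3}$. This settles the contribution of $\psi_\perp$.

For $u_\ell$ we apply (5.1) and (5.3) to $t_x(u_\ell)-\frac\delta2\|\nabla_x\psi_\ell\|^2$. We obtain the right-hand side of (5.3) with the potential $(1-\delta)Q_G$, and with $G$ replaced in both boundary terms by
$$
\gamma(r):=(1-\delta)G(r)+\frac\delta r .
$$
By Lemma 5.4, it suffices to find $G$ such that $\gamma\le g$ for $\ell=0$, $\gamma\le0$ for $\ell=1$, and
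$$
(1-\delta)Q_G\ge1.369\,r^{-3}+(c_\ell+0.005)\,\omega\qquad(r\ge R). \tag{5.8}
$$

For $\ell=1$ take $G=-r^{-1}+2.49\,r^{-2}$. Then $\gamma<0$ and
$$
Q_G=\frac{4.98}{r^3}-\frac{2.49^2}{2r^4}\ge\frac{3.739}{r^3}.
$$
Since $r^3\omega\le R^3$ and $0.151R^3<2.36$, inequality (5.8) holds.

For $\ell=0$ take $G=G_0+\omega\eta$, where
$$
G_0=\frac{1.37}{r(r-0.54)},\qquad\eta=0.125+0.022\,\omega .
$$
Then $G\le G(R)<0.427$, so $\gamma<g$. A computation gives
$$
-\frac{G_0'+G_0^2}2-\frac{1.37}{r^3}=\frac{1.37\,(0.25\,r-0.5832)}{2r^3(r-0.54)^2}>0 .
$$
With $s=r-R$ we have
$$
1-\frac{R^2}{r^2}\ge\frac{0.8s}{1+0.8s}\ge\frac{0.45\cdot1.75s}{1+0.875s}\ge0.45(1-\omega).
$$
Hence $G_0\le0.28R^2/r^2\le0.154+0.126\,\omega$, and
$$
Q_G\ge\frac{1.37}{r^3}+\omega\Big[0.109375+0.0385\,\omega-\eta\Big(0.154+0.126\,\omega+\frac{\omega\eta}2\Big)\Big].
$$
The bracket is a concave function of $\omega\in[0,1]$ and exceeds $0.09$ at both endpoints. This gives (5.8). Proposition 3.4, and with it Theorem 3.1, is proved. ∎

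## Appendix A. Proof of Proposition 2.3

We use (2.1) with $p(R)\ge g$ for $k_0$ and with $p(R)\ge0$ for $k_1$. To estimate $\Lambda_2$ we impose the single linear condition $v(r_*)=0$. By the min-max principle, it then suffices to bound the local energy from below on $(0,r_*)$ and on $(r_*,R)$.

In the cases A.1–A.4 and in the second part of A.5, the local energy $e$ satisfies $e''\le1.28$. This is read off from the formulas, using $U_0''\le0.48$. On an interval of length at most $\frac14$, the function $e$ is therefore at least the smaller endpoint value minus $0.01$. We list the values of $e$, rounded down, at the endpoints and at all intermediate multiples of $\frac14$.

**A.1. The bound $\Lambda_1(k_0[U_0-\beta])\ge-1.244$.** On $(0,2]$ take $p=r^{-1}-2+0.37r+0.195r^2$. Then
$$
e=U_0-2.555+0.35r+0.27155r^2-0.07215r^3-0.0190125r^4,
$$
with the values
$$
-1.222,\ -1.187,\ -1.213,\ -1.234,\ -1.225,\ -1.195,\ -1.163,\ -1.151,\ -1.183 .
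$$
On $[2,R]$ extend $p$ continuously by $p=0.82r-1.62$, so that $p(R)=g$. Then
$$
e=U_0-\frac{r^2}{20}-\frac2r-0.41-\frac{p^2}2,
$$
with the values $-1.143,\ -1.156,\ -1.232$.

**A.2. The bound $\Lambda_2(k_0[U_0-\beta])\ge-0.348$.** Let $r_*=\frac54$. On $(0,r_*)$ take
$$
p=\frac1r-\frac1{r_*-r}+b,\qquad b=-1.2+0.395r-0.01r^2-0.04r^3 .
$$
Then $e=U_0-0.9125+0.08r+0.09r^2-\frac12b^2$, and $bb''\ge0$. The values are
$$
-0.300,\ -0.230,\ -0.251,\ -0.289,\ -0.309,\ -0.306 .
$$
On $(r_*,R)$ put $s=r-r_*$ and take $p=s^{-1}+b$, with $b=-0.44s+0.28s^2-0.13s^3\in[-0.37,0]$. Then $p(R)>0.433$ and
$$
e=U_0-\frac{r^2}{20}-\frac2r+0.66-0.56s+0.325s^2-\frac{b^2}2,
$$
with the values
$$
-0.333,\ -0.314,\ -0.324,\ -0.335,\ -0.338,\ -0.329 .
$$

**A.3. The bound $\Lambda_1(k_1[U_0+\alpha])\ge0.348$.** Take $p=2r^{-1}-1+b$, with $b=0.43r-0.14r^2\in[0,1)$. Then $p(R)=0$ and
$$
e=U_0-0.975+\Big(0.42-\frac19\Big)r+b-\frac{b^2}2,
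$$
with the values
$$
0.358,\ 0.461,\ 0.452,\ 0.413,\ 0.381,\ 0.365,\ 0.360,\ 0.362,\ 0.365,\ 0.366,\ 0.360 .
$$

**A.4. The bound $\Lambda_1(k_0[-\beta])\ge-2.146$.** Take $p=r^{-1}-2+b$, with $b=0.175r^2+0.06r^3$. Then $p(R)=0.43125$ and
$$
e=-2-0.35r+0.15r^2+0.12r^3-\frac{b^2}2,\qquad e''\le0.3+0.72r-0.18r^2 .
$$
The values are
$$
-2,\ -2.077,\ -2.124,\ -2.136,\ -2.108,\ -2.046,\ -1.961,\ -1.878,\ -1.837,\ -1.893,\ -2.126 .
$$

**A.5. The bound $\Lambda_2(k_0[-\beta])\ge-0.948$.** Let $r_*=\frac{13}{12}$. On $(0,r_*)$ take
$$
p=\frac1r-\frac1{r_*-r}+b,\qquad b=-\frac{14}{13}+\frac{24}{169}r .
$$
Then $e=-\frac{60}{169}-\frac{r^2}{20}-\frac{b^2}2$ is concave and exceeds $-0.935$ at both endpoints.

Functions on $(r_*,R)$ vanishing at $r_*$ extend by zero to $(1.08,R)$. There put $s=r-1.08$ and take $p=s^{-1}+b$, with $b=-0.65s+0.565s^2-0.171s^3\in[-0.28,0]$. Then $p(R)>0.4308$ and
$$
e=-\frac{r^2}{20}-\frac2r+0.975-1.13s+0.4275s^2-\frac{b^2}2,
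$$
with the values
$$
-0.936,\ -0.888,\ -0.888,\ -0.914,\ -0.935,\ -0.938,\ -0.918 .
$$

The remaining bound, $\Lambda_1(k_1[\alpha])\ge-0.234$, is the case $r=R$, $\gamma=0$ of Proposition 2.4(a). ∎

## Appendix B. Proof of Proposition 2.4

**B.1. Part (a).** For the first inequality, extend the function $p$ of A.4 by the constant $0.43125>\gamma$. For $\rho>R$ the local energy is at least $-0.8-0.6-0.1>-2.146$.

For the second inequality take $p=\frac2\rho-1+\frac2{15}\min(\rho,R)$, so that $p(r)=\frac2r-\frac23\ge\gamma$. For $\rho<R$ the local energy is
$$
-\frac7{30}+\frac\rho{45}\Big(1-\frac\rho R\Big),
$$
and for $\rho>R$ it is $-\frac29$. Both exceed $-0.234$.

**B.2. Part (b).** On $(\rho_0,\infty)$ put $\sigma=(2.9-\rho)_+/2.5$ and $p=\frac d{d\rho}\log(1-\sigma^4)$. Since $p\ge0$, the boundary term in (2.1) is non-negative. The inequality $e_p\ge-0.42$ reads $\Phi\ge\Psi$, where
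$$
\Phi(\rho)=\frac{0.96\,\sigma^2}{1-\sigma^4},\qquad\Psi(\rho)=\frac1\rho+\frac1{4\rho^3+\rho}-0.42 .
$$
For $\rho\ge2.5$ one has $\Psi<0\le\Phi$. Both functions are convex. On each interval below it therefore suffices that one tangent line of $\Phi$ lies above $\Psi$ at the two endpoints. Values of the tangent are rounded down, and values of $\Psi$ are rounded up.

| Interval | Point of tangency | Tangent at the endpoints | $\Psi$ at the endpoints |
|---|---|---|---|
| $[0.4,\,0.7]$ | $0.65$ | $4.680,\ 1.777$ | $3.605,\ 1.492$ |
| $[0.7,\,0.95]$ | $0.85$ | $1.635,\ 0.873$ | $1.492,\ 0.861$ |
| $[0.95,\,1.2]$ | $1.1$ | $0.877,\ 0.549$ | $0.861,\ 0.537$ |
| $[1.2,\,1.5]$ | $1.35$ | $0.545,\ 0.320$ | $0.537,\ 0.314$ |
| $[1.5,\,1.9]$ | $1.7$ | $0.320,\ 0.146$ | $0.314,\ 0.1405$ |
| $[1.9,\,2.5]$ | $2.2$ | $0.1414,\ 0.010$ | $0.1405,\ -0.004$ |

This proves the first assertion.

If $v(r)=0$, put $k=\pi/\big(2(r-\rho_0)\big)$ and replace $p$ by $p-k\tan\big(k(\rho-\rho_0)\big)$. The local energy increases by
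$$
\frac{k^2}2+pk\tan\big(k(\rho-\rho_0)\big)\ge\frac{k^2}2,
$$
which gives the second assertion. ∎
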